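# Rational synthesis in quantitative reachability games is undecidable for subgame perfect equilibria and Ackermann-complete for Nash equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** In rational synthesis, a system commits to a strategy and must meet its specification in every equilibrium response of its environment. We settle this problem for quantitative reachability games, in which every player wants to reach a target as cheaply as possible. For subgame perfect equilibria the problem is undecidable, even when every edge costs 1 and the environment has six players. For Nash equilibria it is decidable for arbitrary nonnegative weights, which answers a question of Bruyère, Grandmont and Raskin. It is complete for Ackermannian time, even with unit costs.

## 1. The problem and the results

A *game* is a finite directed graph $(V,E)$ without dead ends, with an initial vertex $v_0$. Each vertex belongs to the *leader* $0$ or to one of the *followers* $1,\dots,n$, and its owner chooses the next vertex. Player $i$ has a target set $F_i\subseteq V$ and weights $w_i:E\to\mathbb N$, written in binary. The cost $\mathrm{cost}_i(\pi)$ of an infinite play $\pi$ is the $w_i$-weight of its shortest prefix ending in $F_i$, or $\infty$ if there is none. The game is *unit-cost* if all weights are 1. This is the model of [1].

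Strategies are pure and may use the whole history. A leader strategy $\sigma$ restricts the game to the tree $T_\sigma$ of histories consistent with it. A profile of follower strategies is a *$\sigma$-Nash equilibrium* ($\sigma$-NE) if no follower can lower his cost by changing only his own strategy. It is a *$\sigma$-subgame perfect equilibrium* ($\sigma$-SPE) if this holds after every history in $T_\sigma$.

> **NE-synthesis (resp. SPE-synthesis).** Given a game and $c\in\mathbb N$, is there a leader strategy $\sigma$ such that the outcome of every $\sigma$-NE (resp. $\sigma$-SPE) has $\mathrm{cost}_0\le c$?

Such a $\sigma$ is a *solution*. This is the non-cooperative rational synthesis problem of Kupferman, Perelli and Vardi [3]. The cooperative version was introduced in [2].

### Previous results

Brihaye, Bruyère, Goeminne, Raskin and van den Bogaard [1] proved that deciding whether a unit-cost game has an SPE with costs in given intervals is PSPACE-complete. Their motivation was to synthesize systems that are correct against all rational behaviours of the environment. The best results on that problem are the following.

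- For Boolean reachability objectives, NE-synthesis is PSPACE-complete (Condurache, Filiot, Gentilini and Raskin [4]).
- SPE-synthesis is in 2EXPTIME for parity objectives. It takes polynomial time for Boolean reachability with a fixed number of players (Bruyère, Raskin, Reynouard and van den Bogaard [5]).
- For the weighted games above, NE-synthesis is in EXPTIME with one follower and EXPTIME-hard with two (Bruyère, Grandmont and Raskin [6]). That paper **leaves decidability open for two or more followers**, and sets SPEs aside as the harder case.
- NE-synthesis is undecidable in two more expressive models: with negative weights [6], and with arbitrary $\omega$-automatic preferences (Bruyère, Filiot, Grandmont and Raskin [7]).

### New results

Let $A_1(x)=2x$ and $A_{j+1}(x)=A_j^x(1)$, where the exponent denotes iteration. ACKERMANN is the class of problems decidable in time $A_{p(l)}(p(l))$ on inputs of length $l$, for some primitive recursive $p$. Completeness is under primitive recursive reductions [10].

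**Theorem 1.** *SPE-synthesis is undecidable, already for unit-cost games with six followers and $c=10$. For unit-cost games it is complete for the recursively enumerable sets.*

**Theorem 2.** *NE-synthesis is decidable for any number of followers and any nonnegative weights. It is ACKERMANN-complete, and hardness holds for unit-cost games with $c=2$. For each fixed number of followers it is primitive recursive, but for 19 followers it is not elementary.*

Both proofs attach numerical thresholds to followers, in the spirit of the labellings of [1]. Under Nash equilibria a follower's threshold can only decrease along a play. Under subgame perfection a later threshold can override an earlier one, so followers can serve as rewritable registers.

Section 2 proves Theorem 1. Sections 3–5 prove Theorem 2.

**Counter machines.** Both lower bounds use deterministic two-counter machines of the following form. Each non-halting state $q$ specifies an update $(d_1,d_2)\in\{-1,0,1\}^2$. The next state depends on $q$ and on which counters were zero before the update. The counters start at zero and never become negative. Every Minsky machine [9] can be put in this form by splitting each conditional decrement into a test and a decrement.

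## 2. Subgame perfect equilibria

All games in this section are unit-cost. *Time* is the number of edges traversed from $v_0$, and all costs are counted from time 0.

### 2.1 Two basic facts

The first fact uses the compactness argument of Fudenberg and Levine [8].

**Lemma 3.**

1. *For every $\sigma$ there is a $\sigma$-SPE.*
2. *If $\sigma$ is a solution, then for some $d$ every strategy agreeing with $\sigma$ up to time $d$ is a solution.*
3. *The instances that have a solution are recursively enumerable.*

*Proof.* A *$d$-violation* of a follower profile $\tau$ is a profitable deviation, after some history of $T_\sigma$, in which the deviator reaches his target by time $d$. Its existence depends only on $\sigma$ and $\tau$ up to time $d$. A profitable deviation has finite cost, so $\tau$ is a $\sigma$-SPE exactly when it has no $d$-violation for any $d$.

Backward induction on $T_\sigma$ cut at depth $d$, with unreached targets costing $\infty$, gives a profile without $d$-violations. The space of profiles is compact. A limit point of these profiles proves (1).

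Let $\sigma$ be a solution. For some $d\ge c$, every profile whose outcome has $\mathrm{cost}_0>c$ has a $d$-violation. Otherwise a limit point of counterexamples would be a $\sigma$-SPE with $\mathrm{cost}_0>c$. This property is finitely checkable, depends only on $\sigma$ up to time $d$, and implies that $\sigma$ is a solution. This proves (2) and (3). ∎

**Lemma 4.** *Fix $\sigma$. Suppose follower $i$ chooses between two subgames whose sets of SPE cost vectors are $L$ and $L'$. Then the set of SPE cost vectors before his choice is*
$$\{p\in L:\ p_i\le q_i\text{ for some }q\in L'\}\ \cup\ \{q\in L':\ q_i\le p_i\text{ for some }p\in L\}.$$

*Proof.* A profile is an SPE exactly when it induces an SPE in both subgames and $i$ picks one whose outcome costs him no more than the other. ∎

We say that the vectors in this union *survive* the choice.

### 2.2 The game

Fix a machine. For $m\ge1$, let $\langle m\rangle\in\{1,\dots,6\}$ be the follower congruent to $m$ modulo 6. For a cost vector $p$, write $p[m]$ for the cost of $\langle m\rangle$ and $p_0$ for the leader's cost. Every finite path described below ends in a sink with a self-loop, and the only targets are those mentioned.

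**The main line** consists of *stages* $m=1,2,\dots$ and starts at a leader vertex $u_0$. Stage $m$ is a vertex of follower $\langle m\rangle$, visited at time $2m-1$. He either continues to a leader vertex $u_m$ or leaves for good into *side game $m$*. In both cases he arrives at time $2m$.

Stages 1–6 are for initialization. The later stages form *rounds* of four, starting with 7–10, and each round simulates one machine step. The first two stages of a round belong to counter 1 and the last two to counter 2. Thus each counter has one odd and one even stage in each round.

At the vertex preceding a round, the leader *claims* which counters are zero. The claim determines the machine state for the next round. He has no other choices on the main line. If a halting state is reached after stage $M$, which is even, then $u_M$ leads to a sink that is a target of every follower except $\langle M-1\rangle$.

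**Side game $m\le6$** is a single path. Every follower other than $m$ has cost $2m$ on it. Follower $m$ has cost $2m+10$ if $m$ is odd and $2m+11$ if $m$ is even. The entry vertices of side games 1, 3 and 5 are the leader's only targets.

**Side game $m\ge7$** contains no target of $\langle m-5\rangle$. Its entry vertex is a target of $\langle m-1\rangle$, $\langle m-2\rangle$ and $\langle m-3\rangle$. It belongs to $\langle m-1\rangle$, who is therefore indifferent from then on. Let $d$ be the current machine state's update to the counter of stage $m$. Let $\varepsilon=0$ for odd $m$ and $\varepsilon=1$ for even $m$. The entry vertex has the following successors.

- **A loop.** This is a vertex with a self-loop and an exit path. It belongs to the leader if $m$ is odd, and to $\langle m-1\rangle$ if $m$ is even. Targets are placed on the exit path so that looping $t\in\mathbb N\cup\{\infty\}$ times gives a cost vector $q^t$ with
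$$q^t[m-4]=2m+3+t,\qquad q^t[m]=2m+10+d+\varepsilon+t.$$
This is possible because the exit path is entered at time $2m+2+t$.

- **A test.** This successor is present only if $m$ is odd and its counter was claimed zero, or $m$ is even and its counter was claimed positive. It starts a single path whose cost vector $q^*$ has
$$q^*[m-4]=2m+3,\qquad q^*[m]=2m+1.$$

We call $q^*$ the *test vector* and all other cost vectors of side games *ordinary*.

For $m\ge7$, a stage and its side game depend as graphs only on $m\bmod 12$, the machine state and the current claim. So this defines a finite unit-cost game, computable from the machine. Set $c=10$.

### 2.3 The invariant

Consider the true run of the machine. Let $\gamma_m=0$ for $m\le6$. For $m\ge7$, let $\gamma_m$ be the value of the counter of stage $m$ after the step simulated by its round. Its value before that step is $\gamma_{m-4}$. Put
$$x_m=2m+10+\gamma_m .$$
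Stage $m$ *fires* on a vector $p$ if $p[m]>x_m$. Define $S_0=\{p:p_0\le10\}$ and
$$S_m=\begin{cases}S_{m-1}\cup\{p:p[m]>x_m\}&\text{if $m$ is odd},\\ S_{m-1}\setminus\{p:p[m]>x_m\}&\text{if $m$ is even}.\end{cases}$$
So if some stage up to $m$ fires on $p$, then $p\in S_m$ exactly when the last such stage is odd.

Suppose that the claims of all rounds completed before stage $m$ were correct. We show that every ordinary vector $q$ of side game $m$ satisfies
$$q\in S_{m-1}\iff\begin{cases}q[m]\ge x_m&\text{if $m$ is odd},\\ q[m]\le x_m&\text{if $m$ is even},\end{cases}\tag{1}$$
and that the test vector, when present, satisfies
$$q^*\in S_{m-1}\iff\text{the current claim about the counter of stage $m$ is correct}.\tag{2}$$

For $m\le6$, no earlier stage fires on $q$, because $2m\le12\le x_j$ for all $j$. Hence $q\in S_{m-1}$ exactly when $q_0\le10$, that is, when $m$ is odd. This gives (1).

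Let $m\ge7$. On the vectors of side game $m$:

- stages $m-1$, $m-2$ and $m-3$ do not fire, since their owners have cost $2m$;
- stage $m-5$ fires, since its owner has cost $\infty$;
- stage $m-4$ fires on $q^t$ exactly when $t\ge\gamma_{m-4}$, and on $q^*$ exactly when $\gamma_{m-4}=0$.

Stage $m-4$ has the parity of $m$, and stage $m-5$ has the opposite parity. Since $q^t[m]=x_m+\varepsilon+(t-\gamma_{m-4})$, both (1) and (2) follow. Notice that stage $m-5$ hides all older stages. This is what allows six followers to be reused forever.

Now fix $\sigma$. It determines one path along the main line. Let $E_m$ be the set of SPE cost vectors of the subgame of $T_\sigma$ at $u_m$. It is nonempty by Lemma 3, and **$\sigma$ is a solution exactly when $E_0\subseteq S_0$**.

Let $L_m$ be the set of SPE cost vectors of side game $m$. The only follower who moves there is indifferent. So $L_m$ consists of the test vector, if present, together with

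- exactly one ordinary vector if $m$ is odd;
- all ordinary vectors if $m$ is even, including one with $q[m]=x_m+1$.

By Lemma 4, $E_{m-1}$ consists of the vectors of $L_m$ and $E_m$ that survive the choice of $\langle m\rangle$.

**Lemma 5.** *Suppose that the claims of all rounds completed before stage $m$ were correct.*

1. *If $E_{m-1}\subseteq S_{m-1}$, then $E_m\subseteq S_m$, and the test vector, if present, lies in $S_{m-1}$.*
2. *If $m\ge7$, suppose also that the current claim is correct and, for odd $m$, that the leader loops $\gamma_{m-4}$ times in side game $m$. Then $E_m\subseteq S_m$ implies $E_{m-1}\subseteq S_{m-1}$.*

*Proof.* (1) Every $p\in E_m$ has $p[m]\ge2m+1=q^*[m]$. So the test vector survives and lies in $S_{m-1}$.

Let $m$ be odd, let $q$ be the ordinary vector in $L_m$, and let $p\in E_m$. If $p[m]\le q[m]$, then $p$ survives, so $p\in S_{m-1}\subseteq S_m$. Otherwise $q$ survives, and equation (1) gives $p[m]>q[m]\ge x_m$. Again $p\in S_m$.

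Let $m$ be even, and take an ordinary $q\in L_m$ with $q[m]=x_m+1$. By equation (1), $q\notin S_{m-1}$, so $q$ does not survive. Hence every $p\in E_m$ has $p[m]\le x_m$. Each such $p$ survives, so it lies in $S_{m-1}$, and therefore in $S_m$.

(2) The test vector, if present, lies in $S_{m-1}$ by equation (2).

Let $m$ be odd. The ordinary vector of $L_m$ has $q[m]=x_m$, so $L_m\subseteq S_{m-1}$. Every surviving $p\in E_m$ has $p[m]\le x_m$. Since $p\in S_m$, this gives $p\in S_{m-1}$.

Let $m$ be even. Then $E_m\subseteq S_m\subseteq S_{m-1}$, and every $p\in E_m$ has $p[m]\le x_m$. So every surviving ordinary vector has $q[m]\le x_m$, and it lies in $S_{m-1}$ by equation (1). ∎

### 2.4 Proof of Theorem 1

Suppose the machine halts. Let the leader make correct claims and loop as in Lemma 5(2). Let $M$ be the last stage. The set $E_M$ contains a single vector, on which stage $M$ does not fire and the odd stage $M-1$ does. So $E_M\subseteq S_M$. Downward induction gives $E_0\subseteq S_0$, and the strategy is a solution.

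Conversely, let $\sigma$ be any solution. Every incorrect claim creates a test in one of the two stages of the counter concerned. By induction, Lemma 5(1) and equation (2) therefore show that all claims made by $\sigma$ are correct.

If the machine did not halt, $\sigma$ would make claims at arbitrarily late times. By Lemma 3(2), we could make a sufficiently late claim incorrect and still have a solution. This contradicts what we have just proved about all solutions.

So a solution exists exactly when the machine halts. Lemma 3(3) completes the proof. ∎

**Two consequences.** First, Lemma 3(2) shows that a solvable unit-cost instance has a finite-memory solution. Synthesis of finite-memory solutions is therefore also undecidable.

Second, record the visited targets in the vertices, and give each player reward 1 at his first visit to his target. With discount factor $\lambda$, his payoff is $\lambda^{\mathrm{cost}_i}$, which induces the same preferences. Hence SPE-synthesis is undecidable for *discounted-sum games* with six followers and rewards in $\{0,1\}$, for every fixed rational $\lambda\in(0,1)$.

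## 3. Nash equilibria: the promise game

We return to arbitrary nonnegative weights. We record in the vertices the set of visited targets and the leader's accumulated weight, capped at $c+1$. At an exponential cost in size, this gives the following *normal form*:

- every $F_i$ is closed under successors;
- $w_i$ vanishes on edges starting in $F_i$;
- the leader's goal is simply to reach $F_0$.

A follower's cost is now the weight of any prefix plus the *remaining cost* of the rest of the play.

Fix $\sigma$. For $h\in T_\sigma$, let $\mathrm{val}_i(h)$ be the least $x\in\mathbb N$ such that follower $i$ can guarantee remaining cost at most $x$ from $h$ in $T_\sigma$, whatever the other followers do. Put $\mathrm{val}_i(h)=\infty$ if there is no such $x$. By König's lemma, a strategy that guarantees reaching $F_i$ does so within a bounded number of steps, and hence at bounded cost.

The next characterization is standard; compare [12].

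**Lemma 6.** *A play $\pi$ of $T_\sigma$ is a $\sigma$-NE outcome if and only if, after every prefix $h$ ending at a vertex of a follower $i$, his remaining cost is at most $\mathrm{val}_i(h)$.*

*Proof.* If the inequality fails, $i$ has a profitable deviation from $h$. Conversely, let everyone follow $\pi$. If $i$ is the first to leave it, at $h$, the other followers keep his remaining cost from $h$ at least $\mathrm{val}_i(h)$. They can do so by determinacy of open games. ∎

We now define a zero-sum game between Prover and Challenger. It is a quantitative version of the game used for Boolean objectives in [4].

A *position* $(v,\ell)$ consists of a vertex and a *label* $\ell_i$ for each follower. A label is either

- a *promise* $P(x)$, with $x\in\mathbb N$, or
- a *regret* $R(x)$, with $x\in\{-1\}\cup\mathbb N\cup\{\infty\}$.

We call $x$ the *number* of the label. Informally, $P(x)$ says that the follower can guarantee remaining cost at most $x$. The label $R(x)$ says that he passed up such a guarantee.

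A move from $(v,\ell)$ goes as follows.

1. If $v$ belongs to the leader, Prover chooses the successor.
2. If $v$ belongs to follower $i$, Prover makes an *offer* $(u,y)$, with $u$ a successor of $v$ and $y\in\mathbb N$, or *passes*.
   - If $\ell_i=P(x)$, she must make an offer with $y\le x$.
   - If $\ell_i=R(x)$, she may pass or make an offer with $y<x$.

   Challenger then chooses the successor. After an offer, $\ell_i$ becomes $P(y)$ if he chooses $u$, and $R(y)$ otherwise.
3. Each follower's number is reduced by his weight on the chosen edge. A negative regret becomes $R(-1)$. If a promise becomes negative, Prover loses at once.

Numbers never increase, and a regret turns into a promise only through a strict decrease. So every label is eventually constant along any play.

A position $(v,\ell)$ is *accepting* if both of the following hold:

- **(W1)** $v\in F_i$ for every follower $i$ holding a promise;
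- **(W2)** $v\in F_0$, or some label is $R(-1)$, or some follower $i$ holds a finite regret and $v\notin F_i$.

Along any play, acceptance is eventually constant. Prover wins an infinite play if it is eventually accepting. A position is *winning* if she has a winning strategy from it.

**Lemma 7.** *The position $(v,\ell)$ is winning if and only if there is a leader strategy $\sigma$ from $v$ such that*

- **(a)** *$\mathrm{val}_i(v)\le x$ whenever $\ell_i=P(x)$;*
- **(b)** *every $\sigma$-NE outcome reaches $F_0$, or has $\mathrm{cost}_i>x$ for some $i$ with $\ell_i=R(x)$.*

*Proof.* ($\Rightarrow$) Challenger's choices are exactly the followers' choices. So a winning strategy defines a leader strategy $\sigma$ and assigns labels to all histories of $T_\sigma$.

A follower who holds $P(x)$ and always takes the offered successor keeps a nonnegative promise. By (W1) he reaches his target, at cost at most $x$. This proves (a). It also shows that an offer $(u,y)$ to $i$ at $h$ implies $\mathrm{val}_i(h)\le y$.

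Let $\pi$ be a $\sigma$-NE outcome avoiding $F_0$. By (W2), some follower $i$ eventually holds a constant regret whose number is below his remaining cost. In particular, he receives only finitely many offers. Without an offer, a number that is at least the remaining cost stays so.

If $i$ received a last offer $(u,y)$, at $h$, then his remaining cost at $h$ would thus exceed $y\ge\mathrm{val}_i(h)$. This contradicts Lemma 6. So he received no offer, and his initial label was $R(x)$ with $x<\mathrm{cost}_i(\pi)$. This proves (b).

($\Leftarrow$) When $\mathrm{val}_i(h)$ is finite, let $\delta_i(h)$ be the least number of steps within which $i$ can guarantee reaching $F_i$ at cost at most $\mathrm{val}_i(h)$.

Prover follows $\sigma$ at leader vertices. At a history $h$ of follower $i$, she offers $y=\mathrm{val}_i(h)$ whenever this is legal, and passes otherwise. The offered successor is the first move of a strategy achieving $\delta_i(h)$.

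The property "if $i$ holds $P(x)$ then $\mathrm{val}_i\le x$" holds initially by (a), and every move preserves it. So compulsory offers are legal and no promise becomes negative. While $i$ keeps a promise outside $F_i$, the pair $(\mathrm{val}_i,\delta_i)$ decreases lexicographically at every step. Hence (W1) eventually holds.

Suppose the resulting play avoids $F_0$. Then at some moment some follower's number is below his remaining cost. If the play is a $\sigma$-NE outcome, this follows from (b). If it is not, this follows from Lemma 6, because after Prover's offer or pass at a history $h$ of $i$, his number is at most $\mathrm{val}_i(h)$.

This strict inequality persists. If the follower reaches his target, his label becomes $R(-1)$. If he does not, then by (W1) his final label is a finite regret. In both cases (W2) eventually holds. ∎

So NE-synthesis asks whether the position at $v_0$ with all labels $R(\infty)$ is winning. Lemma 7 also has two consequences that we use throughout.

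**Monotonicity.** A winning position stays winning when a label is raised in the order
$$P(0)<P(1)<\cdots<R(\infty)<\cdots<R(1)<R(0)<R(-1).$$

**Irrelevance.** If $v\in F_i$, all labels of $i$ other than $R(-1)$ are interchangeable.

## 4. Nash equilibria: the upper bound

The promise game is infinite because the first offer to a follower can be arbitrarily large. We now bound these offers. Let $W$ be the largest weight.

A *pattern* is a position in which the extra label $P(\omega)$ is allowed. Write $s[K]$ for the position obtained from a pattern $s$ by replacing every $\omega$ with $K$. The pattern is *winning* if $s[K]$ is winning for some $K$. By monotonicity, $s[K]$ is then winning for all larger $K$.

A follower is *unbounded* in $s$ if his label is $P(\omega)$ or $R(\infty)$. Let $\mathcal P(k,M)$ be the set of winning patterns with at most $k$ unbounded followers and all other numbers at most $M$. Its size is at most
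$$\nu(M)=|V|(2M+5)^n.$$
Define
$$f_0(M)=0,\qquad g_k(K)=K+W+f_{k-1}(K+W),\qquad f_k(M)=g_k^{\nu(M)}(M).$$

**Lemma 8.** *If $s\in\mathcal P(k,M)$, then $s[f_k(M)]$ is winning.*

*Proof.* We use induction on $k$. The case $k=0$ is trivial, so let $k\ge1$. Call $s\in\mathcal P(k,M)$ *$K$-good* if $s[K]$ is winning. It suffices to prove the following claim and apply it at most $\nu(M)$ times, starting from $K=M$.

> Let $K\ge M$ and $K'=g_k(K)$. If some pattern of $\mathcal P(k,M)$ is not $K$-good, then some pattern that is not $K$-good is $K'$-good.

*Choosing the pattern.* Let $s$ be a pattern that is not $K$-good, and let $U$ be its set of unbounded followers. Fix a winning strategy from some $s[L]$.

Call a position reached under this strategy *regular* if every follower in $U$ holds a promise or $R(\infty)$. Its *abstraction* is obtained by replacing the promises of followers in $U$ with $P(\omega)$. Abstractions lie in $\mathcal P(k,M)$, by monotonicity and because numbers never increase. Call a regular position *bad* if its abstraction is not $K$-good. The initial position $s[L]$ is bad.

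No infinite play of the strategy consists only of bad positions. Indeed, by (W1), at some point every follower holding a promise is in his target. By irrelevance, the abstraction at that point is $K$-good.

So there is a bad position $q$ such that no successor of $q$ under Prover's prescribed move is bad. All these successors are winning. Let $s'$ be the abstraction of $q$. We show that $s'[K']$ is winning.

*Case 1: the move at $q$ is not an offer to a follower in $U$.* Prover makes the same move from $s'[K']$. Each successor of $q$ is regular, so its abstraction is $K$-good. The corresponding successor of $s'[K']$ is that abstraction with each $\omega$ replaced by a number at least $K'-W\ge K$. It is therefore winning.

*Case 2: the move at $q$ is an offer $(u,y)$ to some $i\in U$.* Prover offers $(u,y')$ with $y'=\min(y,K+W)$. This is legal because $i$ holds $P(K')$ or $R(\infty)$.

Suppose $y'<y$ and Challenger chooses $u$. The corresponding successor of $q$ is regular, and all promises in $U$ now have numbers at least $K$. We conclude as in Case 1.

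Otherwise, $y'=y$ or Challenger chooses a vertex other than $u$. The new label of $i$ is then either the same as in the corresponding successor of $q$, or a regret with a number no larger than there. In both cases its number is at most $K+W$.

Replace the promises of $U\setminus\{i\}$ with $P(\omega)$. By monotonicity the resulting pattern is winning, so it lies in $\mathcal P(k-1,K+W)$. The promises just replaced had numbers at least $K'-W\ge f_{k-1}(K+W)$. So the position is winning by the induction hypothesis. ∎

Let $\varphi(M)=M+W+f_n(M)$.

**Lemma 9.** *From a winning position with at most $j$ labels $R(\infty)$ and all other numbers at most $M$, Prover can win while keeping all finite numbers and offers at most $\varphi^j(M)$.*

*Proof.* We use induction on $j$. Prover follows a winning strategy until it first prescribes an offer $(u,y)$ to a follower holding $R(\infty)$, if it ever does. Until then, all finite numbers are at most $M$. She replaces $y$ with $\min(y,W+f_n(M))$.

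If Challenger chooses $u$, the new position is winning by Lemma 8. If he chooses another vertex, it is winning by monotonicity. It has at most $j-1$ labels $R(\infty)$, and its other numbers are at most $\varphi(M)$. The induction hypothesis applies. ∎

**The algorithm.** Compute $B=\varphi^n(0)$ and restrict the promise game to offers at most $B$. This is a finite Büchi game, solvable in time polynomial in its size. The restriction constrains only Prover. So, by Lemmas 7 and 9, she wins it exactly when the instance has a solution. This proves decidability.

**Its running time.** Put $z=|V|+W+n+5$. We use the elementary inequalities $A_j^a(b)\le A_{j+1}(a+b)$ and, for $x\ge4$, $A_j(A_j(x))\le A_{j+1}(x)$.

Suppose that $j\ge3$ and $f_{k-1}(M)\le A_j(M+z)$ for all $M$. Then
$$g_k(K)+z\le2A_j(2(K+z))\le A_j^3(K+z).$$
Since $3\nu(M)+M+z\le A_3(M+z)$, we obtain
$$f_k(M)\le A_j^{3\nu(M)}(M+z)\le A_{j+1}\bigl(3\nu(M)+M+z\bigr)\le A_{j+2}(M+z).$$
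Hence $f_n(M)\le A_{2n+3}(M+z)$. The same estimate applied to $\varphi$ gives
$$B\le A_{2n+3}^{3n}(z)\le A_{2n+4}(4z).$$
The number $z$ is at most exponential in the size of the original input. So NE-synthesis is in ACKERMANN, and it is primitive recursive for each fixed $n$.

## 5. Nash equilibria: the lower bound

As is usual for Ackermannian lower bounds [11], we generate a huge number and use it as a budget for simulating a machine. Prover prefers large promises and small regrets. We therefore store each number twice: as a promise that she cannot overstate, and as a regret that she cannot understate.

All games in this section are unit-cost. Vertices with one successor belong to the leader, finite paths end in sinks, and the only targets are those mentioned. We use the promise game of the normal form, but name only the original vertices. The set $F_0$ has not been visited unless we say otherwise.

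A follower is *waiting* if he has not visited his target. His number then drops by one at each move. He is *fresh* if he is waiting with label $R(\infty)$. He is *retired* if he has visited his target and his number is not $-1$; his label is then irrelevant.

When only the leader has choices left, Lemma 7 takes a simple form. The position is winning exactly when some play respects all promises and either visits $F_0$ or exceeds some regret.

### 5.1 Assignments and comparisons

Fix a vertex $s$, a waiting follower $i$, and the labels of all other followers. For $z\ge1$, we say that

- $s$ *yields $R(z)$ for $i$* if the position is winning with $\ell_i=P(z)$ but not with $\ell_i=P(z-1)$;
- $s$ *yields $P(z)$ for $i$* if the position is winning with $\ell_i=R(z)$ but not with $\ell_i=R(z+1)$.

Below, $X$ stands for $P$ or $R$.

**Lemma 10 (assignment).** *Let $v$ belong to a waiting follower $i$ whose number is at least $z+2$, and let its successors be $s$ and $v'$. Suppose that $s$ yields $X(z)$ for $i$, given the other labels after one move. Then the position at $v$ is winning if and only if the position at $v'$, with those other labels and $\ell_i=X(z)$, is winning.*

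*Proof.* Let $X=R$. The offer $(s,z+1)$ is legal and gives $P(z)$ at $s$ and $R(z)$ at $v'$. This proves "if". Conversely, every winning move gives $i$ a label at $v'$ that is at most $R(z)$ in the order of Section 3. A pass gives a regret with a larger number, an offer of $v'$ gives a promise, and a winning offer $(s,y)$ needs $y\ge z+1$. Monotonicity proves "only if".

Let $X=P$. The offer $(v',z+1)$ gives $R(z)$ at $s$ and $P(z)$ at $v'$. Conversely, winning at $s$ requires a regret with number at most $z$. Neither a pass nor an offer of $s$ provides one. So a winning move is an offer $(v',y)$ with $y\le z+1$, and monotonicity applies again. ∎

For distinct followers $a,b$ and an integer $d$, we define a gadget $\mathrm{Cmp}(a,b,d)$. Its entry is a leader vertex with a self-loop, and is a target of all followers except $a$ and $b$. On its exit path we place targets so that the possible finite costs, counted from the entry, are
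$$(\mathrm{cost}_a,\mathrm{cost}_b)=(t,\ t+d-1),\qquad t\ge\max(1,2-d).$$

Suppose that $a$ and $b$ are waiting with labels $R(r)$ and $P(p)$, where $r\ge0$, and that all other followers are retired. Prover needs $t>r$ and $t+d-1\le p$. Hence
$$\mathrm{Cmp}(a,b,d)\text{ is winning}\iff p\ge\max(1,r+d).\tag{3}$$

Put $\mathrm{Copy}^R(a,b,d)=\mathrm{Cmp}(a,b,d)$ and $\mathrm{Copy}^P(a,b,d)=\mathrm{Cmp}(b,a,-d)$. By (3), if $a$ holds $X(t)$ with $t\ge1$ and $t+d\ge1$, then
$$\mathrm{Copy}^X(a,b,d)\text{ yields }X(t+d)\text{ for }b.\tag{4}$$

### 5.2 Computing an Ackermannian number

For odd $t\ge1$ and $j\ge1$, define
$$G_0(t)=t+2,\qquad G_j(1)=3,\qquad G_j(t+2)=G_{j-1}(G_j(t))+2.$$
All values are odd, and $G_j(t)\ge t+2$.

The functions $H_j(m)=(G_j(2m+1)-1)/2$ satisfy $H_1(m)=2m+1$, $H_j(0)=1$ and $H_j(m+1)=H_{j-1}(H_j(m))+1$. By induction $H_j\ge A_j$, so
$$G_j(2m+1)\ge A_j(m).\tag{5}$$

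We define gadgets $\Gamma_j^X(a,b,e)$ with input follower $a$, output follower $b$ and auxiliary follower $e$. For $j=0$ there is no auxiliary follower, and the gadget is $\mathrm{Copy}^X(a,b,2)$.

For $j\ge1$, let $a,b,e$ be distinct followers outside $\{1,\dots,j-1\}$. Then $\Gamma_j^X(a,b,e)$ is a leader vertex, and is a target of all followers except $a,b,e,1,\dots,j-1$. It has two successors.

- **Stop.** This starts a path on which the costs of $(a,b,e)$, counted from $\Gamma_j^X(a,b,e)$, are $(2,3,1)$ if $X=R$ and $(1,4,1)$ if $X=P$.
- **Fork.** This is a vertex of $e$ with the two successors $\Gamma_j^X(a,e,b)$ and $\Gamma_{j-1}^X(e,b,j-1)$.

There is one gadget for each choice of parameters, so the graph is finite.

**Lemma 11.** *Let $t\ge1$ be odd. Suppose that at $\Gamma_j^X(a,b,e)$:*

- *$a$, $b$ and $e$ are waiting;*
- *$a$ holds $X(t)$, and the number of $e$ is at least $G_j(t)$;*
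- *followers $1,\dots,j-1$ are fresh, and all remaining followers are retired.*

*For $j=0$, ignore $e$. Then the gadget yields $X(G_j(t))$ for $b$.*

*Proof.* We use induction on $j$, and then on $t$. The case $j=0$ is (4). Let $j\ge1$.

Suppose $t=1$ and $X=R$. If $b$ holds $P(3)$, stopping wins, because it exceeds the regret of $a$. If $b$ holds $P(2)$, Prover loses, because no target of $b$ lies within two steps.

Suppose $t=1$ and $X=P$. The promise of $a$ forces Prover to stop. Then $b$ has cost 4, so she wins if $b$ holds $R(3)$ and loses if he holds $R(4)$.

Now let $t\ge3$. Put $z=G_j(t-2)$ and $g=G_j(t)$, so that
$$g=G_{j-1}(z)+2\ge z+4\ge7.$$
By the definition of yielding, we need only consider labels of $b$ with a number $x\in\{g-1,g,g+1\}$. Stopping exceeds no regret, so it loses. Prover must go to the fork.

At the fork's first successor $\Gamma_j^X(a,e,b)$, follower $a$ holds $X(t-2)$, and the new auxiliary follower $b$ has number $x-2\ge z$. By induction, this successor yields $X(z)$ for $e$. At the fork itself, the number of $e$ is at least $g-1\ge z+2$.

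By Lemma 10, the original position is therefore winning exactly when $\Gamma_{j-1}^X(e,b,j-1)$ is winning with $e$ holding $X(z)$ and $b$ having number $x-2$. Follower $a$ retires on entering this gadget. If $j\ge2$, its auxiliary follower $j-1$ is fresh. By induction, the gadget yields $X(G_{j-1}(z))=X(g-2)$ for $b$. So the original vertex yields $X(g)$. ∎

### 5.3 The simulation

We reduce from the following problem. The input consists of $k,m\ge1$ in unary and a machine with an accepting and a rejecting halting state. The machine is guaranteed to halt within $T$ steps, where $11T+30\le A_k(m)$. The question is whether it accepts.

Two-counter machines simulate Turing machines with elementary overhead [9]. So this problem is ACKERMANN-hard, and it is non-elementary for $k=3$; see [10].

Let $N=G_k(2m+1)$. By (5), $N\ge11T+30$. The game has $k+16$ followers:

- the followers $1,\dots,k$ used by the gadgets;
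- an input follower $\iota$;
- two *seeds* $o^R$ and $o^P$;
- a *referee*, whose target set contains $v_0$, so that he is always retired;
- twelve *registers* $(\beta,j,X)$, with *bank* $\beta\in\{0,1\}$, $j\in\{0,1,2\}$ and $X\in\{P,R\}$.

The game is again a main line with side branches. All followers except the referee are waiting on the main line. The *deadline* of a waiting follower is his number plus the current time. It changes only through offers.

Starting from the position with all labels $R(\infty)$, we repeatedly replace the current position with an equivalent one further along the main line. Here "equivalent" means that one is winning exactly when the other is.

**Seeding.** The first two main-line vertices belong to $o^R$ and $o^P$, in that order. The vertex of $o^X$ has a side successor $I^X$, which belongs to $\iota$. The successors of $I^X$ are $\Gamma_k^X(\iota,o^X,k)$ and the first vertex of a path $C^X$.

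The first vertex of $C^X$ is a target of all followers except $\iota$. The target of $\iota$ lies $2m+1$ steps further if $X=R$, and $2m+2$ steps further if $X=P$. The first vertex of $C^R$ is the leader's only target. It is visited at time 2 or never, and we set $c=2$.

The path $C^R$ visits $F_0$, so it is winning with $\ell_\iota=P(y)$ exactly when $y\ge2m+1$. The path $C^P$ is winning with $\ell_\iota=R(y)$ exactly when $y\le2m+1$. Thus $C^X$ yields $X(2m+1)$ for $\iota$.

By Lemmas 10 and 11, $I^X$ yields $X(N+1)$ for $o^X$; the extra 1 accounts for the move out of $I^X$. Two more applications of Lemma 10 bring us to time 2 on the main line. There $o^R$ holds a regret with deadline $N+2$, and $o^P$ holds a promise with deadline $N+3$.

**Instructions.** We use two kinds of main-line vertex. The descriptions below hold whenever all numbers involved are at least 2.

- A *copy from $a$ to $b$ with offset $d$* is a vertex of $b$ with side successor $\mathrm{Copy}^X(a,b,d)$. Suppose that $a$ holds an $X$-label with deadline $D$, and that the deadline of $b$ exceeds $D+d$. By (4) and Lemma 10, its effect is to give $b$ an $X$-label with deadline $D+d$.

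- A *test* is a referee vertex with side successor $\mathrm{Cmp}(a,b,d)$. Suppose that $a$ holds a regret with deadline $D_a$ and $b$ holds a promise with deadline $D_b$. The referee is retired, so the position is winning exactly when both successors are. By (3), Prover loses if $D_a+d>D_b$. Otherwise the test has no effect.

**Machine steps.** After seeding, six copies from the seeds give each register $(0,j,X)$ an $X$-label with deadline $N$.

Let $\gamma_1(r)$ and $\gamma_2(r)$ be the counter values after $r$ steps, and put $\gamma_0(r)=0$. We maintain the following invariant. After $r$ steps, register $(r\bmod2,\,j,\,X)$ holds an $X$-label with deadline
$$D_j(r)=N-2r+\gamma_j(r).$$

One step uses nine main-line vertices.

1. The leader claims which counters are zero. This determines the next machine state.
2. Two tests check the claim. For $j=1,2$, a claim of zero is checked by $D_j\le D_0$, and a claim of positive by $D_0+1\le D_j$. The left side is read from an $R$-register of the current bank and the right side from a $P$-register. By the invariant, both tests pass exactly when the claim is correct.
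3. Six copies transfer the current bank to the other one. Registers with index $j$ use offset $d_j-2$, where $(d_1,d_2)$ is the machine's update and $d_0=0$.

Each $D_j(r)$ is strictly decreasing in $r$. So every copy lowers the deadline that it overwrites, as required, and the invariant is preserved. The simulation ends by time $8+9T$, and all deadlines stay at least $N-2T\ge9T+30$. So all numbers involved are at least 2.

Finally, let $\beta$ be the current bank when the machine halts. The accepting state leads to $\mathrm{Cmp}((\beta,0,R),(\beta,0,P),0)$, which is winning by (3). The rejecting state leads to the same gadget with $d=1$, which is not winning.

The initial position is therefore winning exactly when the machine accepts. By Lemma 7, this is exactly when the NE-synthesis instance has a solution. The game has size polynomial in $k$, $m$ and the size of the machine, and for $k=3$ it has 19 followers. Together with Section 4, this proves Theorem 2. ∎

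## 6. Remaining questions

We do not know whether SPE-synthesis is decidable with two to five followers. The exact complexity of NE-synthesis for a given small number of followers also remains open.
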